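# A sharp criterion for first order knot transitions with any number of bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex eigenvalues of a non-Hermitian (NH) Bloch Hamiltonian $A$ form a knot, while $H=AA^\dagger$ can carry a Hermitian winding number. Hajong, Modak and Mandal observed in a pair of two-band chains that a topological transition of $H$ changes this knot without an exceptional point (EP). We derive the exact law for this change in chiral systems with any number $n$ of bands. At a generic gap closing, the knot must change if one specified matrix element of the free unitary in the singular value decomposition has modulus at most $(3+2\sqrt2)/8$. This constant is optimal. The knot transition can therefore be absent, but for a random unitary this has probability below $0.47^{\,n-1}$. For two bands it is never absent, and the braid invariant jumps by exactly the change of the winding number. We also show that the effect depends on the phase convention for the eigenvectors, and that a large energy shift makes the correspondence hold in both directions.

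## I. Introduction

The bands of a one-dimensional NH lattice can wind around one another as the momentum crosses the Brillouin zone. Separable bands are classified by the resulting closed braids [1–3], which have been measured in photonic and optomechanical systems [4,5]. In a continuous family of Hamiltonians the braid changes only where bands touch, usually at an EP.

Several links to Hermitian topology are known. The winding of $\det A$ is the invariant of the chiral Hamiltonian with off-diagonal block $A$ [6], and it controls the zero singular values of an open chain [7]. Rui, Zhao and Wang identified it with the linking number between the bands and the zero-energy line [8]. These results concern winding around a reference energy, which in general does not determine how the bands braid with each other.

The closest work is that of Hajong, Modak and Mandal [9]. They built $A$ from the eigenvectors of a shifted Su–Schrieffer–Heeger (SSH) Hamiltonian $H=AA^\dagger$ and a free unitary $V$. For two models with two bands, and several choices of $V$, they found that the knot changes where the gap of $H$ closes. The eigenvalues jump there, and they called this a *first order knot transition*. They proposed that it occurs for every factor $A$ with the periodicity of $H$.

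In this work we determine when it occurs, for any number of bands and for momentum-dependent $V$. Theorem 1 gives the change of the braid. Theorem 2, our main result, gives an optimal threshold that forces this change to be nontrivial. Theorem 3 proves the observation of Ref. [9] for general two-band chains and yields exact phase diagrams. Theorem 4 shows that periodicity alone is insufficient, and Theorem 5 gives a converse.

The problem reduces to a rank-one multiplicative perturbation of a fixed matrix. Such perturbations are familiar from scattering theory and linear algebra [10–12], including the fact that their eigenvalue branches do not revisit a value. We combine that fact with chiral symmetry and the classical Koebe–Pick estimate for univalent functions [13].

## II. Formalism

Let $n=2N$ and

$$
H(k,\omega)=\mu I+\begin{pmatrix}0&q\\ q^\dagger&0\end{pmatrix}\ge 0 . \tag{1}
$$

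The $N\times N$ matrix $q(k,\omega)$ is continuous and $2\pi$-periodic in $k$, and $\mu(\omega)>0$ is continuous. The eigenvalues of $H$ are $\mu\pm h_i$, where $h_i\le\mu$ are the singular values of $q$. We write "wind" for the winding number about zero. The Hermitian invariant is $w=\operatorname{wind}\det q$.

Where $q$ is invertible, put $q=u|q|$ with $|q|=(q^\dagger q)^{1/2}$. Define

$$
A=U\Sigma V^\dagger,\qquad U=\begin{pmatrix}u&0\\0&I\end{pmatrix}F,\qquad F=\frac1{\sqrt2}\begin{pmatrix}I&-I\\ I&I\end{pmatrix}, \tag{2}
$$

with $\Sigma=\operatorname{diag}(\sqrt{\mu+|q|},\sqrt{\mu-|q|})$. Here $V(k,\omega)$ is any continuous periodic unitary, and $AA^\dagger=H$. For $N=1$ this is the construction of Ref. [9], with its phase convention. For $N>1$, a continuous diagonalization of $|q|$ can be absorbed into $V$.

When $A$ has simple spectrum for all $k$, its *knot* means the conjugacy class of its eigenvalue braid. The signed number of crossings is the invariant

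$$
\nu=\operatorname{wind}\operatorname{Disc}A,\qquad \operatorname{Disc}A=\prod_{i<j}(\lambda_i-\lambda_j)^2 . \tag{3}
$$

For $n=2$ it equals the invariant of Ref. [9] and determines the knot.

**Gap closings.** We assume that, for $\omega$ near $\omega_c$, $\det q$ vanishes only at finitely many points $(k_j,\omega_c)$, and that $\ker q$ is one-dimensional at each. This is the generic situation. The *charge* $m_j$ is the winding of $\det q$ around a small rectangle about the closing, with the edge at larger $\omega$ traversed toward increasing $k$. Thus $\Delta w=\sum_j m_j$.

Fix a closing and drop the index $j$. Choose unit vectors $a,b$ with $q^\dagger a=0$ and $qb=0$. Set

$$
e=\begin{pmatrix}a\\0\end{pmatrix},\qquad f=\frac1{\sqrt2}\begin{pmatrix}b\\-b\end{pmatrix},\qquad \tau=|\langle e|V|f\rangle| , \tag{4}
$$

with $V$ evaluated at the closing.

At the closing, the unitaries $\tilde u$ satisfying $\tilde u|q|=q$ agree on $b^\perp$ and send $b$ to a multiple of $a$. Let $u_1$ be the one with $u_1b=a$. The others are $[I+(z-1)aa^\dagger]u_1$ with $|z|=1$. Every limit point of $u$ is among them. Hence, as the closing is approached,

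$$
A=M(z)+o(1),\qquad M(z)=[I+(z-1)ee^\dagger]M,\qquad z=\frac{\det u}{\det u_1}, \tag{5}
$$

where $M$ is Eq. (2) evaluated at the closing with $u=u_1$. Direct multiplication gives

$$
MM^\dagger=H,\qquad He=\mu e,\qquad e^\dagger M=\sqrt\mu\,f^\dagger V^\dagger,\qquad \det M(z)=z\det M. \tag{6}
$$

In particular, $|e^\dagger Me|=\sqrt\mu\,\tau$.

We use $M(z)$ for all complex $z$. Two facts will be needed.

* **(F1)** The polynomial $\det(\lambda-M(z))$ is affine in $z$, because the perturbation has rank one.
* **(F2)** If $M$ is singular, then $M(0)$ has a repeated zero eigenvalue. Both $e$ and any nonzero vector of $\ker H$ are left null vectors of $M(0)$, and they are orthogonal.

We call $V$ *regular* if $A(k,\omega_c)$ has simple spectrum for all $k\ne k_j$, and each $M_j(z)$ has simple spectrum for $|z|=1$. This excludes an ordinary band touching at $\omega_c$. For finite-range hopping and $H>0$, almost every constant $V$ is regular (Appendix A).

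## III. Models

Our results apply to the whole class (1). We illustrate them with the two chains of Ref. [9]:

$$
\begin{aligned}
&\text{Model I:}&& q=1+\omega e^{-ik}, &&\mu=1+\omega,\\
&\text{Model II:}&& q=1+2\cos k+\omega e^{-2ik}, &&\mu=3+\omega .
\end{aligned} \tag{7}
$$

Both have $\omega>0$ and $\omega_c=1$. In Model I, $w$ changes from $0$ to $-1$.

In Model II the curve $q(k)$ crosses the real axis downward at $3+\omega$ and at $\omega-1$. It crosses upward twice at $1-\omega$. Therefore $w$ changes from $+1$ to $-2$. Although $|w|$ changes by one, the jump is $\Delta w=-3$.

## IV. Results

### A. Any number of bands

Let $\beta_j$ be the eigenvalue braid of $M_j(z)$ as $z$ runs counterclockwise around the unit circle. Let $d_j$ be the number of zeros of the polynomial $\operatorname{Disc}M_j(z)$ in $|z|<1$, counted with multiplicity.

**Theorem 1.** *Let $V$ be regular. The braid just above $\omega_c$ is obtained from the braid just below by inserting a conjugate of $\beta_j^{m_j}$ at each $k_j$. Moreover,*

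$$
\Delta\nu=\sum_j m_jd_j , \tag{8}
$$

*and $\beta_j$ is trivial if and only if $d_j=0$.*

*Proof.* The eigenvalues of $M_j(z)$ are uniformly separated on $|z|=1$. By Eq. (5), each closing lies in a small rectangle where, away from the closing itself, the linear interpolation between $A$ and $M_j(z)$ has simple spectrum. By regularity and compactness, $A$ also has simple spectrum on the rest of a thin strip $|\omega-\omega_c|\le\epsilon$.

Push the loop $\omega=\omega_c+\epsilon$ down to $\omega_c-\epsilon$, as one does for EPs in a two-dimensional parameter space [14]. It picks up one circuit around each closing. On that circuit $A$ is homotopic to $M_j(z)$, and $z$ winds $m_j$ times. This proves the first statement.

By the argument principle, $\beta_j$ has signed crossing number $d_j$. This gives Eq. (8) and shows that $\beta_j$ is nontrivial when $d_j\ge1$. If $d_j=0$, shrinking the circle to $z=0$ trivializes $\beta_j$. ∎

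It remains to decide whether $d$ can vanish. Let $\mathcal E_{\max}\in[\mu,2\mu]$ be the largest eigenvalue of $H$ at the closing, and define

$$
\tau_*=\frac14\left(1+\sqrt{\frac{\mu}{\mathcal E_{\max}}}\right)^{2}\ \ge\ \tau_0=\frac{3+2\sqrt2}{8}\approx0.7286 . \tag{9}
$$

**Theorem 2.**

*(a) For any $n$ and any regular $V$, $\tau\le\tau_*$ implies $d\ge1$. In particular, $\tau\le\tau_0$ suffices in every model.*

*(b) The constant $\tau_0$ is optimal. For each $c\in(\tau_0,1)$ there is a nearest-neighbour model with $H>0$, one closing and $\Delta w=-1$, together with a regular constant $V$ with $\tau=c$, such that the braid is trivial on both sides. The braid is also trivial on both sides for all nearby $V$.*

*Proof of (a).* Rescale so that $\mu=1$, and put $L=\|M\|=\sqrt{\mathcal E_{\max}}$. Suppose $d=0$. Then $M(z)$ has simple spectrum on a neighbourhood of the closed unit disc, so its eigenvalues are analytic functions $\lambda_1(z),\dots,\lambda_n(z)$ there. They satisfy $|\lambda_i(z)|\le\|M(z)\|\le L$ for $|z|\le1$. By (F2), $M$ is invertible.

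*Step 1: the branch through zero has slope $1/\tau$.* The matrix $M(0)$ has left null vector $e$ and right null vector $M^{-1}e=M^\dagger e$. Label the branches so that $\lambda_1(0)=0$. This eigenvalue is simple, so $e^\dagger M^{-1}e\neq0$. First order perturbation theory gives

$$
\lambda_1'(0)=\frac{e^\dagger(ee^\dagger M)M^{-1}e}{e^\dagger M^{-1}e},\qquad |\lambda_1'(0)|=\frac1\tau . \tag{10}
$$

*Step 2: this branch is injective and avoids the others.* Suppose $\lambda_*=\lambda_1(z)$ is also an eigenvalue at some $z'\ne z$. By (F1), it is then an eigenvalue for every value of the parameter, so some branch is identically $\lambda_*$. That branch is not $\lambda_1$, which is nonconstant. Hence $\lambda_*$ is repeated at $z$, a contradiction. Thus $\lambda_1$ is injective on the closed disc and omits every $\lambda_i(0)$ with $i\ge2$.

*Step 3: chiral symmetry supplies a small omitted value.* The pairing of the spectrum of $H$ gives $|\det M|^2=\prod_i(1-h_i^2)\le1$. Differentiating $\prod_i\lambda_i(z)=z\det M$ at zero yields

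$$
\prod_{i\ge2}|\lambda_i(0)|=\tau|\det M|\le1 . \tag{11}
$$

So $\lambda_1$ omits a nonzero value of modulus at most one. The image of the closed disc is compact, so $\lambda_1$ also omits a nonzero value of modulus strictly below one.

*Step 4: the Koebe–Pick estimate.* Koebe's theorem states that an injective analytic function $G$ on the unit disc, with $G(0)=0$, takes every value of modulus below $|G'(0)|/4$ [13].

For a suitable phase $\theta$, the function $e^{i\theta}\lambda_1/L$ maps the disc injectively into itself and omits some $x\in(0,1/L)$. The function $K(\zeta)=\zeta/(1+\zeta)^2$ is injective on the disc and increasing on $[0,1]$. Thus $G=K(e^{i\theta}\lambda_1/L)$ omits $K(x)$, and

$$
\frac1{4\tau L}\le K(x)<K(1/L)=\frac{1}{L(1+1/L)^2}.
$$

This says $\tau>\tau_*$, which proves (a). Part (b) is proved in Appendix B. ∎

**Corollary.** *Suppose $\Delta w\ne0$ and no two charges have opposite signs. Let $V$ be regular.*

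1. *The knot changes if $\tau\le\tau_*$ at some closing of nonzero charge.*
2. *The knot changes whenever $V$ is block diagonal or block off-diagonal in the blocks of Eq. (2).*
3. *The regular constant $V$ for which the knot does not change have Haar measure at most $(1-\tau_*^2)^{n-1}<0.47^{\,n-1}$. Here $\tau_*$ may be taken at any charged closing.*

*Proof.* The terms of Eq. (8) cannot cancel, which gives (1). In case (2), Eq. (4) gives $\tau\le1/\sqrt2<\tau_0$. For (3), a matrix element of a Haar unitary has squared modulus above $x$ with probability $(1-x)^{n-1}$. ∎

Statement (2) covers the choices $\sigma_x$, $\sigma_y$ and $i\sigma_z$ of Ref. [9], and their block versions for every $n$.

### B. Two bands

**Theorem 3.** *Let $n=2$.*

*(a) Every regular $V(k,\omega)$ satisfies $\Delta\nu=\Delta w$, whatever the signs of the charges.*

*(b) Let $V^\dagger=e^{i\varphi}\begin{pmatrix}\alpha&\gamma\\-\bar\gamma&\bar\alpha\end{pmatrix}$ be constant, with $|\alpha|\ne|\gamma|$. Put*

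$$
\eta=\frac{|\alpha|^2-|\gamma|^2}{\sqrt2\,|\alpha-\bar\gamma|},\qquad
q_*=\mu\,\frac{2\sqrt{1-\eta^2}}{2-\eta^2}\,\frac{\bar\alpha-\gamma}{\alpha-\bar\gamma}. \tag{12}
$$

*The bands of $A$ touch exactly where $q=q_*$, and each touching is an EP. Whenever the curve $q(k)$ avoids $0$ and $q_*$,*

$$
\nu=w+\operatorname{sgn}(\eta)\operatorname{wind}(q-q_*). \tag{13}
$$

*Proof of (a).* At a closing, $M/\sqrt\mu$ is unitary. Up to a phase it is an $SU(2)$ matrix with diagonal entries $x,\bar x$, where $|x|=\tau$. Hence

$$
\operatorname{Disc}M(z)\propto(xz+\bar x)^2-4z .
$$

If $\tau=1$, this vanishes at $z=\bar x^2$, contrary to regularity. If $\tau<1$, the first term has modulus below $4$ on the unit circle, so Rouché's theorem gives $d=1$. Now apply Eq. (8). Part (b) is proved in Appendix C. ∎

### C. Models I and II

For $V=\sigma_x$, $i\sigma_z$ and $\sigma_y$, Eq. (12) gives, respectively,

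$$
(\operatorname{sgn}\eta,\ q_*/\mu)=\left(-,-\tfrac{2\sqrt2}3\right),\quad\left(+,-\tfrac{2\sqrt2}3\right),\quad\left(-,+\tfrac{2\sqrt2}3\right).
$$

Since $q_*$ is real, an EP occurs when it meets a real-axis crossing of $q(k)$. These crossings are at $1\pm\omega$ in Model I, and were listed in Sec. III for Model II. Equation (13) gives the complete phase diagrams.

| Model | $V$ | Transition points in $\omega$ | $\nu$ in the three successive phases |
|---|---|---|---|
| I | $\sigma_x$ | $1,\ \ 17+12\sqrt2$ | $0,\ -1,\ 0$ |
| I | $i\sigma_z$ | $1,\ \ 17+12\sqrt2$ | $0,\ -1,\ -2$ |
| I | $\sigma_y$ | $17-12\sqrt2,\ \ 1$ | $0,\ 1,\ 0$ |
| II | $\sigma_x$ | $1,\ \ 33+24\sqrt2$ | $1,\ -2,\ 0$ |
| II | $i\sigma_z$ | $1,\ \ 33+24\sqrt2$ | $1,\ -2,\ -4$ |
| II | $\sigma_y$ | $1,\ \ 33+24\sqrt2$ | $2,\ -1,\ 0$ |

The values $17+12\sqrt2\approx33.97$ and $33+24\sqrt2\approx66.94$ are the EPs located near $34$ and $67$ in Ref. [9]. The reversed transition reported there for $\sigma_y$ is explained by an earlier EP at $\omega\approx0.029$. Its signed jump at $\omega=1$ is the same as for the other choices. The explicit Model I matrices of Ref. [9] differ from ours by $k\to-k$, which only reverses the sign of $\nu$.

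## V. First order knot transition

**The spectrum is always discontinuous.** Let $V$ be regular and $m\ne0$. The phase $z$ in Eq. (5) then takes every value on every small circuit around the closing. So each spectrum of $M(z)$, $|z|=1$, is a limit of spectra of $A$.

These limits are all different. If two agreed, (F1) would make the characteristic polynomial independent of $z$. Equation (6) would give $\det M=0$, and (F2) would then contradict regularity. A jump of the eigenvalues thus occurs for every $n$. By Theorem 2(b), such a jump does not by itself imply a change of knot.

**Periodicity alone is insufficient.** The nearest-neighbour matrix

$$
A'=\begin{pmatrix}1&\sqrt\omega\\ 1&\sqrt\omega\,e^{ik}\end{pmatrix} \tag{14}
$$

satisfies $A'A'^\dagger=H$ for Model I. With $y=\sqrt\omega\,e^{ik}$, its discriminant is $(1-y)^2+4\sqrt\omega$. Both zeros have $|y|^2=1+4\sqrt\omega$, which exceeds $\omega$ for $0<\omega<9+4\sqrt5$. The knot is the unlink throughout this interval, including at $\omega=1$. Appendix D proves a much stronger statement.

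**Theorem 4.** *Let $H(k,\omega_c)$ be positive definite for all $k$, and not a multiple of $I$ for some $k$. For every closed $n$-braid there is a factor $A'A'^\dagger=H$, periodic in $k$ and continuous in $(k,\omega)$, that has this knot for all $\omega$ near $\omega_c$.*

Hu and Zhao showed how to realize an arbitrary knot by some Hamiltonian [2]. Theorem 4 shows that $AA^\dagger$ can be prescribed as well. The first order transition is therefore a property of the construction (2), in which $V$ stays continuous while $U$ becomes singular.

**A converse.** The extra transitions in the table arise because $\mu$ was chosen equal to $\max_k|q|$. For the three listed choices of $V$, Eq. (13) gives $\nu=w$ as soon as $\mu>\frac{3}{2\sqrt2}\max_k|q|$. An increase of $6.1\%$ is enough. Appendix E extends this to all $n$.

**Theorem 5.** *Let $q$ be a polynomial in $e^{\pm ik}$ and $\omega$. For almost every constant $V$ there is a $C_V<\infty$ with the following property. At every gapped $\omega$ with $\mu>C_V\max_k\|q\|$, the knot of $A$ is the torus link $T(n,w)$, and $\nu=(n-1)w$. In this regime the knot changes if and only if $w$ changes.*

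## VI. Discussions

A first order knot transition is governed by degeneracies of $M(z)$ inside the unit disc. The physical Hamiltonian approaches only the boundary $|z|=1$, which is why no EP is seen. With two bands there is exactly one such degeneracy. With more bands there may be none, but only when $\tau$ exceeds the threshold (9).

Some questions remain open. The examples in Theorem 2(b) may need many bands, and we have not found the smallest $n$ for which $d=0$ is possible. We proved optimality of the universal constant $\tau_0$, but not of $\tau_*$ at each fixed $\mathcal E_{\max}/\mu$. For $n>2$ and charges of both signs, Theorem 1 still gives the change of the braid, but Theorem 2 does not exclude cancellation between closings. Closings with $\dim\ker q\ge2$ are outside our analysis.

# Appendix

We first show that regular $V$ are generic. We then prove Theorems 2(b), 3(b), 4 and 5.

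## A. Almost every constant $V$ is regular

For a matrix $H>0$, let $C(H)$ be its lower triangular Cholesky factor with positive diagonal. For a unitary $Q$ and a diagonal unitary $\Theta$, put

$$
\Phi(Q,\Theta)=Q\,C(Q^\dagger HQ)\,\Theta\,Q^\dagger . \tag{A1}
$$

Then $\Phi\Phi^\dagger=H$, and the eigenvalues of $\Phi$ are $C_{ii}\Theta_{ii}$. By Schur triangularization, every factor of $H$ has this form, with its eigenvalues in any chosen order.

All sets below are semialgebraic, so their dimensions obey the usual counting rules [15]. We claim that the factors of $H$ with a repeated eigenvalue form a set of dimension at most $n^2-2$.

If $H$ is scalar, this holds because degenerate unitaries have codimension three [16]. Otherwise, order the eigenvalues so that $\Theta_{11}=\Theta_{22}$ and $C_{11}=C_{22}$. The second equation is a nontrivial analytic condition on $Q\in U(n)$, since it fails for a suitable $Q$ diagonalizing $H$. The pairs $(Q,\Theta)$ therefore have dimension at most $(n^2-1)+(n-1)$. Right multiplication of $Q$ by a diagonal unitary leaves $\Phi$ unchanged and removes $n$ dimensions. This proves the claim.

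For finite-range hopping, the matrices $U\Sigma$ at $\omega_c$, together with the circles $M_j(z)V$, form a semialgebraic set of dimension at most one. This set does not depend on $V$. For each member $X$, the claim shows that $XV^\dagger$ is degenerate only on a set of $V$ of dimension at most $n^2-2$. The nonregular $V$ thus have dimension at most $n^2-1$, and Haar measure zero.

## B. Optimality of the threshold

We use four classical results. In the first two, $E\subset\mathbb C$ is compact with connected complement.

* **Runge's theorem.** A function analytic near $E$ is a uniform limit of polynomials on $E$.
* **Hilbert's lemniscate theorem** [17]. Given an open neighbourhood of $E$, there is a polynomial $g$ with $|g|<1$ on $E$ and $|g|>1$ outside the neighbourhood.
* **Contractive realization** [18]. A rational function of degree $p$, analytic and bounded by one on the unit disc, equals $T_{00}+\zeta T_{01}(I-\zeta T_{11})^{-1}T_{10}$ for some $(p+1)\times(p+1)$ block matrix $T$ with $\|T\|\le1$.
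* **Horn's theorem** [19], in a special case. A matrix exists with any prescribed positive singular values and any prescribed eigenvalues whose moduli all equal the geometric mean of those singular values.

High powers of a Hilbert polynomial, used in Step 1, are a known device [20]. Rational approximation with a different constraint on critical values is developed in Ref. [21].

Fix $c\in(\tau_0,1)$. Choose $1<L<\sqrt2$ with $c>\frac14(1+1/L)^2$.

### Step 1: a rational function with no small critical values

Put $\xi=1/(\lambda-1)$. We construct a function $S(\lambda)$, polynomial in $\xi$, with these properties:

1. $S(0)=c$ and $S(\infty)=1/c$.
2. $|S|>1$ for $|\lambda|\ge L$.
3. The function $R=\lambda S$ has $R'\ne0$ wherever $|R|\le1$.

The function $K$ maps the unit disc onto $\mathbb C\setminus[1/4,\infty)$. Therefore

$$
\lambda\mapsto K^{-1}\!\left(\frac{K(\lambda/L)}{4K(1/L)}\right)
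$$

maps the slit disc $\{|\lambda|<L\}\setminus[1,L)$ conformally onto the unit disc. Its derivative at zero is $\frac14(1+1/L)^2<c$. A multiple $\phi$ of this map has $\phi(0)=0$ and $\phi'(0)=c$, and its image is a disc of radius $\rho>1$.

Choose $1<\rho_1<\rho_2<\rho$. Choose $L_2\in(1,L)$ larger than every $|\lambda|$ with $|\phi(\lambda)|\le\rho_2$. On the Riemann sphere, set

$$
E_1=\{|\phi|\le\rho_1\}\cup\{|\lambda|\ge L\},\qquad
E_2=\{|\phi|\le\rho_2\}\cup\{|\lambda|\ge L_2\}.
$$

Then $E_1\subset\operatorname{int}E_2$, and neither set contains $\lambda=1$. In the $\xi$-plane each is a union of two disjoint closed Jordan domains, so each has connected complement.

Apply Runge's theorem on a slightly larger set of the same kind. Approximate $\phi/\lambda$ on the inner part and the constant $1/c$ on the outer part. Add a small linear polynomial in $\xi$ to make property 1 exact. For a close enough approximation $S_0$, with $R_0=\lambda S_0$, we have:

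* $|S_0|>1$ on $|\lambda|\ge L_2$;
* $|R_0|>1$ on $E_2\setminus E_1$;
* $R_0'\ne0$ at every point of $E_2$ where $|R_0|\le1$.

Take a Hilbert polynomial $g(\xi)$ with $|g|<1$ on $E_1$ and $|g|>1$ outside $\operatorname{int}E_2$. After a slight rescaling, $g$ has no critical point on $|g|=1$. Define

$$
S_\ell=S_0+\xi(1+\xi)g^\ell,\qquad R_\ell=\lambda S_\ell=R_0+G_\ell,\qquad G_\ell=(1+\xi)^2g^\ell .
$$

Property 1 holds for all $\ell$, and property 2 holds for large $\ell$.

Suppose property 3 fails for infinitely many $\ell$. Along a subsequence there are points $\lambda_\ell\to\lambda_*$ on the sphere with $|R_\ell(\lambda_\ell)|\le1$ and $R_\ell'(\lambda_\ell)=0$. There are three cases.

*Case $|g|<1$ at $\lambda_*$.* Then $\lambda_*\in E_2$, and $G_\ell\to0$ uniformly nearby. Hence $|R_0(\lambda_*)|\le1$ and $R_0'(\lambda_*)=0$, which is excluded.

*Case $|g|>1$ at $\lambda_*$, including $\lambda_*=1$.* Then $\lambda_*\ne0,\infty$. Near $\lambda_*$, the factor $|1+\xi|$ is bounded below, and $|R_0|$ is bounded by a fixed power of $|g|$. So $|R_\ell|\to\infty$ uniformly nearby, a contradiction.

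*Case $|g|=1$ at $\lambda_*$.* Then $\lambda_*\in E_2\setminus E_1$, so $1<|R_0(\lambda_*)|<\infty$. Consequently $|G_\ell(\lambda_\ell)|\ge|R_0(\lambda_\ell)|-1$ stays bounded away from zero. Also $G_\ell'/G_\ell=\ell g'/g+O(1)$ diverges, with derivatives taken in $\lambda$. Hence $|R_\ell'(\lambda_\ell)|\to\infty$, again a contradiction.

Thus $S=S_\ell$ has all three properties for large $\ell$. Let $r\ge1$ be its degree.

### Step 2: a matrix whose eigenvalues solve $R(\lambda)=z$

Put $\psi=(cS-1)/(S-c)$. It has degree $r$, a pole at $\lambda=0$ and a zero at infinity, so $\lambda\psi$ has degree $r-1$. The identity

$$
|cS-1|^2-|S-c|^2=(1-c^2)(1-|S|^2)
$$

shows that $|\psi|\le1$ for $|\lambda|\ge L$. By the maximum principle, $|\lambda\psi|\le L$ there.

Apply contractive realization to $\lambda\psi/L$ in the variable $\zeta=L/\lambda$, and multiply the resulting matrix by $L$. We obtain an $r\times r$ matrix $T$ with

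$$
\|T\|\le L,\qquad \lambda\psi=T_{00}+T_{01}(\lambda-T_{11})^{-1}T_{10}.
$$

Let $O$ be a real $2\times2$ rotation with diagonal entries $c$. Define

$$
M'(z)=\operatorname{diag}(z,T)\,(O\oplus I_{r-1}).
$$

Taking a Schur complement gives

$$
\begin{aligned}
\det(\lambda-M'(z))&=\lambda^2\det(\lambda-T_{11})\det[I-\operatorname{diag}(z/\lambda,\psi)O]\\
&=\frac{(1-c^2)\,\lambda\det(\lambda-T_{11})}{S-c}\,(R-z).
\end{aligned}
$$

The prefactor is a polynomial, since it is the coefficient of $-z$. Its product with $R$ is monic of degree $r+1$. Now $R$ has a pole of order $r$ at $\lambda=1$, and $R\sim\lambda/c$ at infinity. It follows that

$$
\det(\lambda-M'(z))=c(\lambda-1)^r\,[R(\lambda)-z]. \tag{B1}
$$

By property 3, $M'(z)$ has simple spectrum for $|z|\le1$. These spectra never contain $1$, so by compactness they avoid a neighbourhood $\mathcal N$ of $1$. Since $R(0)=0$, the matrices $M'(1)$ and $T$ are invertible.

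These properties, and the bound $\|T\|<\sqrt2$, survive a slight rescaling of $T$. We may therefore assume that its singular values $t_i\in(0,\sqrt2)$ all differ from $1$.

### Step 3: a chiral lattice model

Consider the list consisting of $1$, the numbers $\sqrt{2-t_i^2}$, and $p$ pairs $\sqrt{1\pm\epsilon}$. For small $\epsilon>0$ and large $p$, its geometric mean is arbitrarily close to $1$. Horn's theorem gives a matrix $M''$ with these singular values and with distinct eigenvalues in $\mathcal N$.

Put $M=M'(1)\oplus M''$, and let $e$ be the first basis vector. Then $M(z)=M'(z)\oplus M''$ has simple spectrum on the closed unit disc. Also $e^\dagger Me=c$ and $MM^\dagger e=e$. The spectrum of $MM^\dagger$ consists of $1,1$ and pairs $1\pm h_i$, where $0<h_i<1$ for $i=2,\dots,N$.

Take $\mu=1$ and, for small $\kappa>0$,

$$
q=\operatorname{diag}\big(\kappa(1+\omega e^{-ik}),\,h_2,\dots,h_N\big),\qquad 0\le\omega\le2 .
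$$

This model has $H>0$ and one closing, at $(\pi,1)$, of charge $-1$.

The matrices $H(\pi,1)$ and $MM^\dagger$ have the same spectrum, and both fix $e$. After conjugating $M$ by a unitary that fixes $e$, they are equal. Then $V^\dagger=[F\Sigma(\pi,1)]^{-1}M$ is a constant unitary with $\tau=c$.

Uniformly in $k$ and $\omega$, we have $A=M(z)+O(\kappa)$, where $z$ is the phase of $1+\omega e^{-ik}$. For small $\kappa$, $V$ is therefore regular, and $A$ has the braid of $M(z(k))$. Shrinking $z$ to zero shows that this braid is trivial on both sides of $\omega=1$. The eigenvalues are uniformly separated, so the conclusion persists for nearby $V$. This proves Theorem 2(b). ∎

## C. Two bands with constant $V$

The phase $\varphi$ does not affect $\nu$, so set it to zero. Write

$$
s_\pm=\sqrt{\mu\pm|q|},\qquad u=v^2,\qquad Y=\frac{\alpha v+\gamma\bar v}{\sqrt2}.
$$

Since $|\alpha|\ne|\gamma|$, we have $|Y|<1$. Equation (2) gives $\operatorname{Tr}A=v(s_+Y+s_-\bar Y)$ and $\det A=us_+s_-$. Hence

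$$
\operatorname{Disc}A=u\left[(s_+Y+s_-\bar Y)^2-4s_+s_-\right]. \tag{C1}
$$

For $q\neq0$ we have $s_+>s_-$. The discriminant then vanishes exactly when $Y$ is real and $Y^2=4s_+s_-/(s_++s_-)^2$.

Now $\operatorname{Im}Y=\operatorname{Im}[(\alpha-\bar\gamma)v]/\sqrt2$. The first condition thus fixes $u=(\bar\alpha-\gamma)/(\alpha-\bar\gamma)$ and gives $Y=\pm\eta$. The second becomes $(s_+-s_-)/(s_++s_-)=\sqrt{1-\eta^2}$. Together they are equivalent to $q=q_*$. At that point $A$ is not scalar, because $H$ is not, so the degeneracy is an EP.

The discriminant is therefore a continuous nonvanishing function of $q$ on the disc $|q|\le\mu$ with $0$ and $q_*$ removed. Its winding along any loop is

$$
c_0\operatorname{wind}q+c_1\operatorname{wind}(q-q_*)
$$

for fixed integers $c_0,c_1$.

As $|q|\to0$, Eq. (C1) tends to $4\mu u[(\operatorname{Re}Y)^2-1]$, so $c_0=1$. On $|q|=\mu$ it equals $\mu(\alpha u+\gamma)^2$. This winds twice if $|\alpha|>|\gamma|$, and does not wind otherwise. Hence $c_1=\operatorname{sgn}\eta$. ∎

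## D. Every knot is compatible with a given $H$

Choose $k_0$ where $H_0=H(k_0,\omega_c)$ is not scalar. Fix $0<\theta_1<\dots<\theta_n<\pi$ and put $\Omega=\operatorname{diag}(e^{i\theta_j})$.

Let $\mathcal S$ be the set of factors of $H_0$ with one eigenvalue on each ray $\arg\lambda=\theta_j$. By Eq. (A1), $\mathcal S=\{\Phi(Q,\Omega):Q\in U(n)\}$, so it is path connected. Paths within $\mathcal S$ create no crossings when the eigenvalues are ordered by argument.

Given $i$, choose $Q$ diagonalizing $H_0$ with unequal eigenvalues in positions $i$ and $i+1$. Exchange the phases $\theta_i$ and $\theta_{i+1}$ continuously in $\Phi(Q,\Theta)$. The two eigenvalues pass each other at different radii, so this path traces the $i$th braid generator or its inverse. Both endpoints lie in $\mathcal S$, and we join them to $C(H_0)\Omega$ within $\mathcal S$.

By concatenating and reversing such loops, we obtain any braid from a loop $C(H_0)\Omega W(t)$ with simple spectrum. Here $W(t)$ is unitary and $W(0)=W(1)=I$. Define

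$$
A'(k,\omega)=C(H(k,\omega))\,\Omega\,W\!\left(\frac{k-k_0}{\delta}\right)
$$

for $k_0\le k\le k_0+\delta$, and replace $W$ by $I$ on the rest of the Brillouin zone.

Outside the window the eigenvalues stay on their rays. For small $\delta$ and $|\omega-\omega_c|$, the path inside the window is uniformly close to the chosen loop. Its spectrum is therefore simple, and it traces the chosen braid. ∎

## E. Torus links at large $\mu$

The closure $\mathcal U$ of the set of all $U(k,\omega)$ is compact and semialgebraic, of dimension at most two [15]. Degenerate unitaries have codimension three [16]. So for almost every $V$, the matrix $Z=UV^\dagger$ has simple spectrum for all $U\in\mathcal U$. By compactness, its eigenvalues are at least some $\delta_V>0$ apart. Take $C_V=2/\delta_V$.

We have $A=H^{1/2}Z$. The inequality $|\sqrt{1+x}-1|\le|x|$ for $x\ge-1$ gives

$$
\|A/\sqrt\mu-Z\|\le\|q\|/\mu<\delta_V/2 .
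$$

A perturbation of a normal matrix leaves every eigenvalue within the norm of the perturbation from the original spectrum [22]. Along the linear interpolation from $Z$ to $A/\sqrt\mu$, the eigenvalues therefore stay in $n$ disjoint discs. By continuity there is one in each. Thus $A$ and $Z$ have the same braid.

The eigenvalues of $Z(k)$ keep their cyclic order on the unit circle. Lift their phases to continuous functions $\vartheta_j(k)$, increasing in $j$, with $\vartheta_{j+n}=\vartheta_j+2\pi$. Periodicity gives $\vartheta_j(2\pi)=\vartheta_{j+p}(0)$ for one integer $p$. Summing over $j=1,\dots,n$ shows that $p=\operatorname{wind}\det Z=w$.

Linear interpolation from $\vartheta_j(k)$ to $(2\pi j+wk)/n$ preserves both the ordering and this boundary condition. The braid is therefore that of the roots of $\lambda^n=e^{iwk}$. Its closure is $T(n,w)$, and its discriminant winds $(n-1)w$ times. ∎
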